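\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{parskip}

\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon
\let\mc\mathcal
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Poi}{Poi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Edge-statistics: the sharp bound $2/e^2$ and stability for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edge-inducibility $\ind(k,\ell)$ is the largest probability with which $k$ random vertices of a large graph can span exactly $\ell$ edges. Grebennikov and Kwan showed that, for large $k$, it is less than $0.33$ whenever $2\le \ell\le\frac12\binom k2$ and $\ell\ne k-1$, and conjectured that the correct bound is $2/e^2+o(1)$. We prove this conjecture, and deduce a conjecture of Ueltzen on graph inducibility.

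We also prove the stability conjecture of Jain, Kwan, Mubayi, and Tran for $r$-uniform hypergraphs, for every $r$: apart from the known extremal values of $\ell$, the bound $1/e$ in the edge-statistics theorem can be lowered by some $\delta_r>0$. Finally, we show that $\delta_r$ must tend to zero as $r$ grows. This disproves a conjecture of Grebennikov and Kwan on set systems.
\end{abstract}

\maketitle

\section{Introduction}

Choose $k$ vertices uniformly at random from an $n$-vertex graph, and maximise, over all such graphs, the probability that the chosen vertices induce a copy of a given $k$-vertex graph $H$. This maximum is non-increasing in $n$, and its limit is the \emph{inducibility} $\ind(H)$ of Pippenger and Golumbic~\cite{PG}. Asking only that the chosen vertices span exactly $\ell$ edges, one obtains in the same way the \emph{edge-inducibility} $\ind(k,\ell)$, introduced by Alon, Hefetz, Krivelevich, and Tyomkyn~\cite{AHKT}. Since $\ind(k,0)=1$, and complementation exchanges $\ell$ with $\binom k2-\ell$, the interesting range is $1\le\ell\le\frac12\binom k2$.

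The \emph{edge-statistics theorem} says that $\ind(k,\ell)\le 1/e+o(1)$ throughout this range, as $k\to\infty$. It was conjectured in~\cite{AHKT}, and its proof is due to Kwan, Sudakov, and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever, and Truji\'c~\cite{MMNT}. The constant $1/e$ is attained at $\ell=1$ and $\ell=k-1$. For all other $\ell$ in the range, and large $k$, Grebennikov and Kwan~\cite[Theorem 1.1]{GK} gave a computer-assisted proof that $\ind(k,\ell)<0.33$. They conjectured that $0.33$ can be replaced by $2/e^2+o(1)\approx0.27$, and proved this for $\ell\ge60$. Our first result settles their conjecture.

\begin{theorem}\label{thm:main}
Let $\eps>0$, and let $k$ be sufficiently large in terms of $\eps$. If $2\le\ell\le\frac12\binom k2$ and $\ell\ne k-1$, then
\[
\ind(k,\ell)\le 2/e^2+\eps.
\]
\end{theorem}

The constant is best possible. In the random graph $\mathbb G(n,2/\binom k2)$, the number of edges spanned by $k$ vertices is asymptotically Poisson with mean $2$, so Theorem~\ref{thm:main} gives
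\[
\lim_{k\to\infty}\ind(k,2)=2/e^2.
\]
The same limit occurs for $\ell=2(k-2)$ and $\ell=2(k-2)+1$, by~\cite[Theorem 1.4]{GK} and the constructions preceding it.

The new ingredient in Theorem~\ref{thm:main} is the following inequality, which deals with all bounded $\ell$ at once and needs no computer assistance. For $\ell\ge60$ we use the result of~\cite{GK}. Here $e_G(S)$ is the number of edges of $G$ inside $S$, and $V_p$ is the random subset of $V$ containing each element independently with probability $p$.

\begin{theorem}\label{thm:bernoulli}
For every graph $G$ on a finite vertex set $V$, every integer $\ell\ge2$ and every $p\in(0,1)$,
\[
\PP[e_G(V_p)=\ell]\le (1-p)^{-\ell-2}\cdot\frac{2}{e^2}.
\]
\end{theorem}

We also obtain a conjecture of Ueltzen~\cite[Conjecture 1.6]{U}, who proved the following statement with some constant $c<1/e$ in place of $2/e^2$.

\begin{corollary}\label{cor:ueltzen}
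If $H$ is a graph with $k$ vertices and between $2$ and $\frac12\binom k2$ edges, and $H\not\simeq K_{1,k-1}$, then $\ind(H)\le 2/e^2+o(1)$ as $k\to\infty$.
\end{corollary}

\subsection{Stability in uniform hypergraphs}

Define $\ind_r(k,\ell)$ in the same way as $\ind(k,\ell)$, with $r$-uniform hypergraphs in place of graphs. For fixed $r$ and $0<\ell<\binom kr$, the bound $\ind_r(k,\ell)\le1/e+o(1)$ is a theorem of Jain, Kwan, Mubayi, and Tran~\cite{JKMT}. A construction of Fox and Sauermann~\cite{FS} shows that it is sharp for $\ell=\binom{k-d}{r-d}$ with $1\le d\le r$. It was conjectured in~\cite{JKMT} that, up to complementation, the constant can be improved for all other $\ell$. Grebennikov and Kwan's theorem is the case $r=2$. We prove the conjecture in full.

\begin{theorem}\label{thm:hypergraphs}
For every $r\ge2$ there is $\delta_r>0$ such that the following holds for all sufficiently large $k$. If $1\le\ell\le\frac12\binom kr$ and $\ell\notin\big\{\binom{k-d}{r-d}:1\le d\le r\big\}$, then
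\[
\ind_r(k,\ell)\le 1/e-\delta_r.
\]
\end{theorem}

\subsection{Large uniformity and set systems}

One might expect the constant $2/e^2$ to work for every $r$. In this spirit, Grebennikov and Kwan considered
\[
\ind_*(\ell)=\lim_{p\to0}\ \sup_G\ \PP[e_G(V(G)_p)=\ell],
\]
where $G$ ranges over all finite hypergraphs with non-empty edges of arbitrary sizes. An inequality of Fox, Kwan, and Sauermann~\cite[Theorem 1.8]{FKS} gives $\ind_*(\ell)\le1/e$ for $\ell\ge1$, and \cite[Conjecture 8.1]{GK} asserts that $\ind_*(\ell)\le2/e^2$ for $\ell\ge2$. This turns out to be false for every $\ell\ge2$.

\begin{theorem}\label{thm:construction}
For all integers $r\ge2$ and $\ell\ge1$,
\[
\liminf_{k\to\infty}\ind_r(k,\ell)\ge\frac{1-3(\ell/r)^{1/3}}{e}.
\]
Moreover, $\ind_*(\ell)=1/e$ for every $\ell\ge1$.
\end{theorem}

Taking $\ell=2$, we see that the analogue of Theorem~\ref{thm:main} fails for every $r\ge3000$, and that any $\delta_r$ in Theorem~\ref{thm:hypergraphs} must be $O(r^{-1/3})$. We do not determine the optimal $\delta_r$ for $r\ge3$.

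\subsection{Proof ideas}

Scan the vertices of $V_p$ in order, keeping each one unless it would complete an edge with the vertices already kept. Given the set $I$ of kept vertices, the number of rejected vertices is roughly Poisson. This is a variant of the two-colouring procedure of Martinsson, Mousset, Noever, and Truji\'c~\cite[Proposition 2.1]{MMNT}, which was also adapted by Ueltzen~\cite{U}. We combine it with the BLYM inequality, used for edge-statistics in~\cite{GK}. Outcomes with $\ell$ edges and at least two rejections then have total probability at most about $2/e^2$.

In a graph, the remaining outcomes are those in which the $\ell$ edges form a star whose centre $x$ is the only rejected vertex. These cannot be controlled for each $I$ separately. Instead, we share the allowance $2/e^2$ equally among the vertices that $I$ would reject. We then fix $x$, and group together the sets $I$ which differ only in neighbours of $x$ beyond the first $\ell-1$. A one-variable inequality shows that in each group the unused allowance pays for the stars.

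For Theorem~\ref{thm:hypergraphs}, structural results of~\cite{GK} reduce the problem to a bounded number of Bernoulli variables. The same scanning argument gives a gain over $1/e$ proportional to the probability of seeing exactly one edge of an auxiliary hypergraph while missing the value $\ell$. We bound this probability from below by thinning a slightly denser random set.

For Theorem~\ref{thm:construction}, we construct a hypergraph in which a random set rarely spans any edge, but almost always spans exactly $\ell$ edges when it spans one. A disjoint union of suitably many copies gives probability close to $1/e$.

\subsection*{Organisation of the paper}
Section~\ref{sec:greedy} sets up the scanning argument. The results on graphs are proved in Section~\ref{sec:graphs}, Theorem~\ref{thm:hypergraphs} in Section~\ref{sec:hypergraphs}, and Theorem~\ref{thm:construction} in Section~\ref{sec:construction}. Some open problems are collected in Section~\ref{sec:concluding}.

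\subsection*{Notation}
Graphs and hypergraphs are finite and have no repeated edges. A vertex set is \emph{independent} if it contains no edge, and $N(x)$ is the neighbourhood of a vertex $x$ in a graph. We put $[n]=\{1,\dots,n\}$. If the variables of a polynomial $f$ are indexed by $V$ and $S\subseteq V$, then $f(S)$ is the value of $f$ at the characteristic vector of $S$. Logarithms are natural.

\section{A greedy decomposition of a random set}\label{sec:greedy}

In this section, $G$ is a hypergraph with non-empty edges, and its vertex set $V$ is linearly ordered in an arbitrary way. For $p\in(0,1)$ we write
\[
\theta=\frac{p}{1-p},\qquad \mu=-\log(1-p),\qquad \kappa=\theta/\mu.
\]
Thus $1+\theta=e^\mu$. Since $p\le\mu\le\theta$, we have $1\le\kappa\le(1-p)^{-1}$.

\begin{definition}
An independent set $I$ \emph{blocks} a vertex $v$ if $v$ is the largest vertex of some edge contained in $I\cup\{v\}$. Let $B(I)$ be the set of vertices blocked by $I$, and let $\Lambda(I)=\mu|B(I)|$.
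\end{definition}

Note that $B(I)$ is disjoint from $I$. In a graph, $B(I)$ consists of the vertices that have a smaller neighbour in $I$.

\begin{lemma}\label{lem:decomposition}
Every $S\subseteq V$ can be written uniquely as $S=I\sqcup J$ with $I$ independent and $J\subseteq B(I)$.
\end{lemma}

\begin{proof}
Go through the vertices $v\in S$ in increasing order. Whether $v\in B(I)$ depends only on the elements of $I$ smaller than $v$. If $v\in B(I)$ then $v$ must be put in $J$, and otherwise it must be put in $I$. The resulting set $I$ is independent, since the largest vertex of an edge inside $I$ would have been put in $J$.
\end{proof}

Let $\mathbf I\sqcup\mathbf J$ be this decomposition of $V_p$. Since $\PP[V_p=S]=(1-p)^{|V|}\theta^{|S|}$, for every independent $I$ and every $J\subseteq B(I)$ we have
\begin{equation}\label{eq:law}
\PP[\mathbf I=I]=(1-p)^{|V|}\theta^{|I|}e^{\Lambda(I)},\qquad \PP[\mathbf J=J\mid\mathbf I=I]=\theta^{|J|}e^{-\Lambda(I)}.
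\end{equation}
For $t\ge0$, define
\[
\psi(t)=\max_{j\ge2}\frac{t^{j-1}}{j!}.
\]
Then $\psi(t)=t/2$ for $t\le3$. The maximum of $t^je^{-t}/j!$ over $t$ is $j^je^{-j}/j!$, which decreases with $j$, so
\begin{equation}\label{eq:poisson}
te^{-t}\le 1/e,\qquad te^{-t}\psi(t)\le 2/e^2.
\end{equation}
We will use the BLYM inequality (see~\cite{L}): every antichain $\mc J$ of subsets of an $N$-element set satisfies $\sum_{J\in\mc J}\binom{N}{|J|}^{-1}\le1$.

\begin{lemma}\label{lem:conditional}
Let $\ell\ge1$, let $I$ be independent, and write $\Lambda=\Lambda(I)$. Let $\alpha$ and $\gamma$ be the proportions of vertices $x\in B(I)$ with $e_G(I\cup\{x\})=\ell$ and with $e_G(I\cup\{x\})<\ell$, respectively (both are zero if $B(I)=\emptyset$). Then
\[
\PP[e_G(V_p)=\ell\mid\mathbf I=I]\le\kappa^\ell\Lambda e^{-\Lambda}\big(\alpha+\gamma\psi(\Lambda)\big)\le\kappa^\ell\Big(\frac{\alpha}{e}+\frac{2\gamma}{e^2}\Big).
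\]
\end{lemma}

\begin{proof}
The function $J\mapsto e_G(I\cup J)$ on subsets of $B(I)$ vanishes at $\emptyset$ and is strictly increasing. Hence
\[
\mc J=\{J\subseteq B(I):e_G(I\cup J)=\ell\}
\]
is an antichain whose members have size between $1$ and $\ell$. It contains $\alpha|B(I)|$ singletons. Its other members lie inside the set of $\gamma|B(I)|$ vertices $x$ with $e_G(I\cup\{x\})<\ell$. If there are any such members, the BLYM inequality gives
\[
\sum_{J\in\mc J,\ |J|\ge2}\theta^{|J|}\le\max_{2\le j\le\ell}\binom{\gamma|B(I)|}{j}\theta^j\le\kappa^\ell\max_{j\ge2}\frac{(\gamma\Lambda)^j}{j!}\le\kappa^\ell\gamma\Lambda\psi(\Lambda).
\]
The singletons have total weight $\theta\alpha|B(I)|=\kappa\alpha\Lambda$. The lemma now follows from \eqref{eq:law} and \eqref{eq:poisson}.
\end{proof}

\section{Graphs}\label{sec:graphs}

In this section we prove Theorem~\ref{thm:bernoulli}, and then deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:ueltzen}. For $t>0$, let
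\[
g(t)=\frac{2e^{t-2}}{t},\qquad h(t)=g(\max(t,1)),\qquad \varphi(t)=\max(1-h(t),0).
\]
By \eqref{eq:poisson}, we have $\psi\le g$. The function $g$ decreases on $(0,1]$ and increases on $[1,\infty)$, with $g(1)=2/e$ and $g(2)=1$. It follows that:
\begin{itemize}
\item $h\le g$, the function $h$ is non-decreasing, and $h(t)e^{-t}$ is non-increasing;
\item $\varphi$ is non-increasing, vanishes on $[2,\infty)$, and satisfies $\varphi\le1-2/e\le g$.
\end{itemize}
We need the following strengthening of the inequality $\psi\le g$.

\begin{lemma}\label{lem:calculus}
For every $a>0$, we have $\psi(a)+\int_a^\infty\varphi(t)\,dt\le g(a)$.
\end{lemma}

\begin{proof}
For $a\ge2$ the integral vanishes, and the statement is just $\psi\le g$. For $0<a\le2$, we must show that
\[
D(a)=g(a)-\frac a2-\int_a^2(1-h(t))\,dt
\]
is non-negative. We have $D(2)=0$ and $D'(a)=g'(a)+\frac12-h(a)$. On $[1,2]$, the identity $g'(a)=g(a)-g(a)/a$ gives $D'(a)=\frac12-g(a)/a$, which is at most zero because $g(a)\ge\psi(a)=a/2$. On $(0,1]$, we have $D'(a)\le\frac12-\frac2e<0$. So $D$ is non-increasing on $(0,2]$, as required.
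\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bernoulli}}]
Order $V$ arbitrarily. For $x\in V$, let $\mc I_x$ be the family of independent sets that block $x$. For $I\in\mc I_x$ we have $e_G(I\cup\{x\})=|N(x)\cap I|$, and we put
\[
c_x(I)=\begin{cases}\psi(\Lambda(I))&\text{if }|N(x)\cap I|<\ell,\\ 1&\text{if }|N(x)\cap I|=\ell,\\ 0&\text{if }|N(x)\cap I|>\ell.\end{cases}
\]
In the notation of Lemma~\ref{lem:conditional}, $\Lambda\cdot(\alpha+\gamma\psi(\Lambda))=\mu\sum_{x\in B(I)}c_x(I)$. So that lemma and \eqref{eq:law} give
\begin{equation}\label{eq:cost}
\PP[e_G(V_p)=\ell]\le\kappa^\ell\mu(1-p)^{|V|}\sum_{x\in V}\sum_{I\in\mc I_x}\theta^{|I|}c_x(I).
\end{equation}
On the other hand, if $B(I)\ne\emptyset$ then $\mu\sum_{x\in B(I)}g(\Lambda(I))=2e^{\Lambda(I)-2}$. Using \eqref{eq:law} again,
\begin{equation}\label{eq:allowance}
\mu(1-p)^{|V|}\sum_{x\in V}\sum_{I\in\mc I_x}\theta^{|I|}g(\Lambda(I))=\frac2{e^2}\,\PP[B(\mathbf I)\ne\emptyset]\le\frac2{e^2}.
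\end{equation}
Note that $1\le\kappa+\theta\le(1+p)/(1-p)\le(1-p)^{-2}$. By \eqref{eq:cost} and \eqref{eq:allowance}, it therefore suffices to prove, for each fixed $x\in V$, that
\begin{equation}\label{eq:per-vertex}
\sum_{I\in\mc I_x}\theta^{|I|}c_x(I)\le(\kappa+\theta)\sum_{I\in\mc I_x}\theta^{|I|}g(\Lambda(I)).
\end{equation}

The sets $I$ with $|N(x)\cap I|<\ell-1$ can be compared term by term, as $\psi\le g$. We divide the other sets $I\in\mc I_x$ into classes. Define the \emph{base} of $I$ to be the set obtained from $I$ by deleting all elements of $N(x)\cap I$ except the $\ell-1$ smallest. Since $\ell\ge2$, the smallest element of $N(x)\cap I$ is kept, so the base also belongs to $\mc I_x$.

Fix a base $I_0$, write $a=\Lambda(I_0)>0$, and let
\[
Z=\{z\in N(x): z>\max(N(x)\cap I_0)\text{ and }N(z)\cap I_0=\emptyset\}.
\]
The sets with base $I_0$ are exactly the sets $I_0\sqcup T$, where $T$ ranges over the family $\mc T$ of independent subsets of $Z$. Only those with $|T|\le1$ contribute to the left-hand side of \eqref{eq:per-vertex}. After dividing by $\theta^{|I_0|}$, it remains to show that
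\begin{equation}\label{eq:per-class}
\psi(a)+\theta|Z|\le(\kappa+\theta)\sum_{T\in\mc T}\theta^{|T|}g(\Lambda(I_0\cup T)).
\end{equation}

\begin{claim}\label{claim:class}
We have $\displaystyle\sum_{T\in\mc T}\theta^{|T|}g(\Lambda(I_0\cup T))\ge g(a)+\theta\sum_{j=0}^{|Z|-1}h(a+\mu j)$.
\end{claim}

\begin{proof}[Proof of claim]
The empty set contributes $g(a)$. Let $z\in Z$, and let $j$ be the number of elements of $Z$ larger than $z$. We show that the sets $T\in\mc T$ with $\min T=z$ contribute at least $\theta h(a+\mu j)$.

For such a set $T$, put $b(T)=|B(T)\cap Z|\le j$. No vertex of $Z$ has a neighbour in $I_0$, so $B(I_0)$ and $B(T)\cap Z$ are disjoint subsets of $B(I_0\cup T)$. Hence $\Lambda(I_0\cup T)\ge a+\mu b(T)$, and the properties of $h$ listed above give
\[
g(\Lambda(I_0\cup T))\ge h(a+\mu b(T))\ge h(a+\mu j)\,e^{\mu b(T)-\mu j}.
\]
Now apply Lemma~\ref{lem:decomposition} to the induced subgraph $G[Z]$. The subsets $S\subseteq Z$ with $\min S=z$ correspond bijectively to the pairs $(T,J)$ with $T\in\mc T$, $\min T=z$ and $J\subseteq B(T)\cap Z$. Summing $\theta^{|S|}$ over these subsets, we get
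\[
\sum_{T\in\mc T,\ \min T=z}\theta^{|T|}e^{\mu b(T)}=\theta(1+\theta)^j=\theta e^{\mu j}.
\]
The last two displays give the required contribution, and we sum over $z\in Z$.
\end{proof}

Since $\varphi$ is non-increasing and $\varphi\le g$, Lemma~\ref{lem:calculus} yields
\[
\psi(a)+\theta\sum_{j\ge0}\varphi(a+\mu j)\le\psi(a)+\theta\varphi(a)+\kappa\int_a^\infty\varphi(t)\,dt\le(\kappa+\theta)g(a).
\]
As $1\le\varphi+h$, it follows that
\[
\psi(a)+\theta|Z|\le(\kappa+\theta)g(a)+\theta\sum_{j=0}^{|Z|-1}h(a+\mu j).
\]
Together with Claim~\ref{claim:class}, this proves \eqref{eq:per-class}.
\end{proof}

To pass to edge-inducibilities, we quote two results of Grebennikov and Kwan.

\begin{theorem}[{\cite[Theorem 1.5 and Lemma 6.1]{GK}}]\label{thm:GK-graphs}
The following statements hold.
\begin{enumerate}
\item If $k$ is sufficiently large in terms of $\eps>0$, then $\ind(k,\ell)\le2/e^2+\eps$ for all $60\le\ell\le\frac12\binom k2$ with $\ell\ne k-1$.
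\item For $p\in(0,1/2]$ and $1\le\ell\le k$, with the supremum taken over all graphs $G$,
\[
\ind(k,\ell)\le\sup_G\PP[e_G(V(G)_p)=\ell]+O_p\Big(\frac{\ell\log k+\log^2k}{k}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Theorem~\ref{thm:GK-graphs}(1), we may assume that $2\le\ell\le59$. Fix $p\in(0,1/2]$ with $(1-p)^{-61}\cdot2/e^2\le2/e^2+\eps/2$. By Theorems~\ref{thm:bernoulli} and~\ref{thm:GK-graphs}(2), we have $\ind(k,\ell)\le2/e^2+\eps/2+o(1)$ as $k\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:ueltzen}}]
If $H$ has $\ell$ edges then $\ind(H)\le\ind(k,\ell)$, so Theorem~\ref{thm:main} applies unless $\ell=k-1$. That case is already known (see the first footnote in~\cite{GK}), and can be derived from~\cite{U} as follows. We may assume that $\ind(H)\ge1/4$. By~\cite[Theorem 1.4]{U}, there is then a set $V_0\subseteq V(H)$ of size $O(1)$ such that every permutation of $V(H)$ fixing $V_0$ pointwise is an automorphism. For large $k$, not all $k-1$ edges lie inside $V_0$, and hence no vertex outside $V_0$ is isolated. Finally, \cite[Theorem 2.2]{U} gives $\ind(H)\le2/e^2+o(1)$ for every $H\not\simeq K_{1,k-1}$ with at most $k$ edges and at least $k/2$ non-isolated vertices.
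\end{proof}

\section{Hypergraphs}\label{sec:hypergraphs}

In this section we prove Theorem~\ref{thm:hypergraphs}. The main step is the following statement about independent sampling.

\begin{proposition}\label{prop:gap}
For all integers $r,C\ge1$ there are $\delta\in(0,1/10)$ and $p_0>0$ such that the following holds. Let $H$ be an $s$-uniform hypergraph on a vertex set $Y$, where $s\in[r]$. Let $Q$ be a polynomial of degree at most $r$, with variables indexed by $Y$, such that $Q(A)\ne0$ for every edge $A$ of $H$. Then, for all $c\in[C]$ and $0<p\le p_0$,
\[
\PP[e_H(Y_p)=c\text{ and }Q(Y_p)=0]\le1/e-\delta.
\]
\end{proposition}

\begin{proof}
We may assume that $Q$ is multilinear. Set $\eta=1/(8(C+1)r)$ and $\delta=\eta^{(C+1)r}/64$, and choose $p_0\le1/2$ with $(1-p_0)^{-C}/e\le1/e+\delta$. Write $S=Y_p$, and let
\[
P=\PP[e_H(S)=c\text{ and }Q(S)=0],\qquad P'=\PP[e_H(S)=1\text{ and }Q(S)\ne0].
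\]
We may assume that $P\ge1/4$. The next two claims then give $P\le\kappa^c/e-2\delta\le1/e-\delta$.

\begin{claim}
$P+P'/4\le\kappa^c/e$.
\end{claim}

\begin{proof}[Proof of claim]
If $c=1$, then $P+P'=\PP[e_H(S)=1]\le\kappa/e$ by Lemma~\ref{lem:conditional}. Suppose that $c\ge2$. Condition on $\mathbf I=I$, and define $\alpha,\gamma$ as in Lemma~\ref{lem:conditional}, for the hypergraph $H$ and $\ell=c$. The proportion of vertices $x\in B(I)$ with $e_H(I\cup\{x\})=1$ is at most $\gamma$, and there are none with $e_H(I\cup\{x\})=0$. Applying the lemma with $\ell=c$ and with $\ell=1$, we obtain
\[
\PP[e_H(S)=c\mid\mathbf I=I]+\frac14\,\PP[e_H(S)=1\mid\mathbf I=I]\le\frac{\kappa^c}{e}\Big(\alpha+\Big(\frac2e+\frac14\Big)\gamma\Big)\le\frac{\kappa^c}e,
\]
since $2/e+1/4<1$ and $\alpha+\gamma\le1$. Now average over $I$.
\end{proof}

\begin{claim}
$P'\ge8\delta$.
\end{claim}

\begin{proof}[Proof of claim]
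Generate $S$ by first sampling $S^+=Y_{p/(1-\eta)}$, and then deleting each of its elements independently with probability $\eta$. If $e_H(S^+)>c$, then any fixed $c+1$ edges inside $S^+$ all survive with probability at least $1-(c+1)s\eta\ge7/8$. Hence $\PP[e_H(S)=c<e_H(S^+)]\le1/8$, and so
\[
\PP[e_H(S^+)=c]\ge P-1/8\ge1/8.
\]
Condition on an outcome of $S^+$ that spans exactly $c$ edges. Let $A$ be one of these edges, and let $W$ be their union. With probability at least $\eta^{|W|}\ge\eta^{Cr}$ we have $S\cap W=A$, which implies $e_H(S)=1$. Condition on this event too.

Now $Q(S)$ is a multilinear polynomial of degree at most $r$ in the independent indicators of the events $v\in S$, for $v\in S^+\setminus W$. Its constant term is $Q(A)\ne0$. Such a polynomial is nonzero with probability at least $\eta^r$, by a standard argument (compare~\cite[Proposition 1.9]{FKS}). Namely, choose a monomial of maximum degree with nonzero coefficient, and expose all variables not appearing in it. What remains is a nonzero multilinear polynomial in at most $r$ variables. It is nonzero at some $0/1$ point, and each such point has probability at least $\eta^r$.

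Altogether, $P'\ge\frac18\eta^{Cr}\eta^r=8\delta$.
\end{proof}

This proves the proposition.
\end{proof}

To apply Proposition~\ref{prop:gap}, we need to know that the event of spanning $\ell$ edges is essentially decided by a bounded set of vertices. In the rest of this section, $X$ is a uniformly random $k$-subset of $[n]$.

\begin{definition}
Let $f$ be a multilinear polynomial in $x_1,\dots,x_n$. For $T\subseteq Y\subseteq[n]$, let $f_{Y,T}$ be the polynomial in $(x_i)_{i\notin Y}$ obtained by substituting $x_i=1$ for $i\in T$ and $x_i=0$ for $i\in Y\setminus T$. We say that $(Y,T)$ \emph{fixes $f$ at $\ell$} if $f_{Y,T}$ is a symmetric polynomial whose value on the $(k-|T|)$-subsets of $[n]\setminus Y$ is $\ell$.
\end{definition}

If $(Y,X\cap Y)$ fixes $f$ at $\ell$, then so does $(Y',X\cap Y')$ for every $Y'\supseteq Y$. We use the following two results of Grebennikov and Kwan, the second of which is restated in the above terminology.

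\begin{theorem}[{\cite[Theorems 1.6 and 7.2]{GK}}]\label{thm:GK-hypergraphs}
Let $\eps>0$.
\begin{enumerate}
\item For each $r\ge2$ there is $C=C(r,\eps)$ such that if $\ind_r(k,\ell)>\eps$, then $\ell=\sum_{d=0}^r\ell_d\binom{k-d}{r-d}$ for some $\ell_0\in\{0,1\}$ and integers $\ell_1,\dots,\ell_r\in[-C,C]$.
\item For all positive integers $r,q,R,K$ there is $C'=C'(r,q,R,K,\eps)$ with the following property. Suppose that $3k-K\le n\le Rk+K$, and that $f$ is an $n$-variable multilinear polynomial of degree at most $r$ with integer coefficients in $[-q,q]$. If $\PP[f(X)=\ell]>\eps$, then some pair $(Y,T)$ with $|Y|\le C'$ fixes $f$ at $\ell$.
\end{enumerate}
\end{theorem}

We need a version of (2) in which a single set $Y$ accounts for almost all of the event $f(X)=\ell$. The proof repeats the induction on degree used in~\cite{GK}, keeping track of every branch.

\begin{lemma}\label{lem:bounded-set}
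For all integers $r\ge0$ and $q,R,K\ge1$, and all $\eps>0$, there is $M$ such that the following holds for all sufficiently large $k$. Suppose that $3k-K\le n\le Rk+K$, and that $f$ is an $n$-variable multilinear polynomial of degree at most $r$ with integer coefficients in $[-q,q]$. Then for every $\ell$ there is $Y\subseteq[n]$ with $|Y|\le M$ and
\[
\PP[f(X)=\ell\text{ and }(Y,X\cap Y)\text{ does not fix }f\text{ at }\ell]\le\eps.
\]
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, or if $\PP[f(X)=\ell]\le\eps$, take $Y=\emptyset$. Otherwise, Theorem~\ref{thm:GK-hypergraphs}(2) provides a set $U$ with $|U|\le C'$ such that all degree-$r$ multilinear monomials avoiding $U$ have the same coefficient $a$ in $f$. Let $\sigma_r$ be the elementary symmetric polynomial of degree $r$ in the variables outside $U$. For $T\subseteq U$, put
\[
f^T=f_{U,T}-a\sigma_r,\qquad \ell^T=\ell-a\binom{k-|T|}{r}.
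\]
Then $f^T$ has degree at most $r-1$, and its coefficients are integers of absolute value at most $2^{C'}q$. Given that $X\cap U=T$, the set $X\setminus U$ is a uniformly random $k'$-subset of a set of size $n'$, where $k'=k-|T|$ and $n'=n-|U|$. Moreover, $f(X)=\ell$ if and only if $f^T(X\setminus U)=\ell^T$.

We have $3k'-K'\le n'\le Rk'+K'$ for $K'=K+R\lceil C'\rceil$. So the induction hypothesis, applied to $f^T$ and $\ell^T$, gives a set $Y_T\subseteq[n]\setminus U$ of bounded size. Let $Y=U\cup\bigcup_{T\subseteq U}Y_T$. If $X\cap U=T$ and $(Y_T,X\cap Y_T)$ fixes $f^T$ at $\ell^T$, then $(Y,X\cap Y)$ fixes $f$ at $\ell$, because $\sigma_r$ is symmetric. Thus the event in the statement has probability at most $\eps$ conditional on each outcome of $X\cap U$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hypergraphs}}]
Let $C=C(r,1/4)$ be as in Theorem~\ref{thm:GK-hypergraphs}(1); we may take it to be a positive integer. Let $\delta,p_0$ be given by Proposition~\ref{prop:gap}, and fix an integer $R\ge3$ such that $p=1/R\le p_0$. All these constants depend only on $r$. We show that $\delta_r=\delta/3$ works. Asymptotics are as $k\to\infty$ with $r$ fixed.

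We may assume that $\ind_r(k,\ell)>1/4$, so that $\ell$ has a representation as in Theorem~\ref{thm:GK-hypergraphs}(1). Since $1\le\ell\le\frac12\binom kr$ and $k$ is large, we have $\ell_0=0$, and the first nonzero coefficient is positive. Hence there are $s\in[r]$ and $c\in[C]$ with
\begin{equation}\label{eq:leading}
\ell=(c+o(1))\frac{k^{r-s}}{(r-s)!}.
\end{equation}

Let $G$ be an $r$-uniform hypergraph on $[n]$, where $n=Rk$. By monotonicity in $n$, it suffices to prove that $\PP[e_G(X)=\ell]\le1/e-\delta/3$. Apply Lemma~\ref{lem:bounded-set} with $\eps=\delta/2$ to $f=\sum_{E\in E(G)}\prod_{i\in E}x_i$, obtaining a set $Y$ of size $O(1)$.

For each $0\le d\le r$, fix an arbitrary $(r-d)$-set $W_d\subseteq[n]\setminus Y$. For $T\subseteq Y$, let $m_d(T)$ be the number of $d$-sets $A\subseteq T$ with $A\cup W_d\in E(G)$. This is the coefficient of $\prod_{i\in W_d}x_i$ in $f_{Y,T}$. Define
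\[
Q(T)=\sum_{d=0}^r m_d(T)\binom{k-|T|}{r-d}-\ell.
\]
As polynomials in the characteristic vector of $T$, the two factors of the $d$-th summand have degrees at most $d$ and $r-d$. So $Q$ has degree at most $r$. If $(Y,T)$ fixes $f$ at $\ell$, then all degree-$(r-d)$ coefficients of $f_{Y,T}$ equal $m_d(T)$, and therefore $Q(T)=0$. Since $|Y|=O(1)$, the distributions of $X\cap Y$ and $Y_p$ are at total variation distance $o(1)$. By the choice of $Y$, we conclude that
\begin{equation}\label{eq:reduction}
\PP[e_G(X)=\ell]\le\PP[Q(X\cap Y)=0]+\delta/2\le\PP[Q(Y_p)=0]+\delta/2+o(1).
\end{equation}

The numbers $m_d(T)$ are bounded non-negative integers. Comparing with \eqref{eq:leading}, we see that for large $k$,
\begin{equation}\label{eq:forced}
Q(T)=0\quad\Longrightarrow\quad m_0(T)=\dots=m_{s-1}(T)=0\ \text{ and }\ m_s(T)=c.
\end{equation}
Let $H$ be the $s$-uniform hypergraph on $Y$ whose edges are the sets $A$ with $A\cup W_s\in E(G)$, so that $e_H(T)=m_s(T)$. If $A$ is an edge of $H$, then $m_s(A)=1$ and $m_d(A)=0$ for all $d>s$. If we also had $Q(A)=0$, then \eqref{eq:forced} would give $\ell=\binom{k-s}{r-s}$, contrary to our assumption on $\ell$. Hence $H$ and $Q$ satisfy the hypotheses of Proposition~\ref{prop:gap}, and by \eqref{eq:forced},
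\[
\PP[Q(Y_p)=0]=\PP[e_H(Y_p)=c\text{ and }Q(Y_p)=0]\le1/e-\delta.
\]
Substituting this into \eqref{eq:reduction} finishes the proof.
\end{proof}

\section{Set systems of large uniformity}\label{sec:construction}

Our building block is the hypergraph of all $r$-sets containing an edge of a sparse random $(r-1)$-uniform hypergraph. Fox and Sauermann~\cite{FS} used this hypergraph, on the whole vertex set, to bound $\ind_r(k,k-r+1)$ from below. We place copies of it on many small blocks, each of which typically receives far fewer than $r$ sampled vertices.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:construction}}]
Let $\eps=(\ell/r)^{1/3}$. We may assume that $\eps<1/3$. Put
\[
s=r-1,\qquad m=s+\ell,\qquad \lambda=\ell/\eps,\qquad \rho=\eps\Big/\binom ms.
\]
For a finite set $W$, define a random $r$-uniform hypergraph $\mathbb H(W)$ as follows. Mark each $s$-subset of $W$ independently with probability $\rho$, and take as edges all $r$-subsets of $W$ that contain a marked set. For $W'\subseteq W$, the subhypergraph induced by $W'$ is distributed as $\mathbb H(W')$.

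Let $\xi$ be the number of edges of $\mathbb H(W)$ when $|W|\sim\Poi(\lambda)$. Write $u=\PP[\xi\ge1]$ and $w_j=e^{-\lambda}\lambda^j/j!$. If $|W|=m$ and exactly one set is marked, then $\xi=m-s=\ell$. So
\[
\PP[\xi=\ell]\ge w_m\,\eps(1-\rho)^{\binom ms-1}\ge w_m\,\eps(1-\eps).
\]
On the other hand, a union bound over the $s$-subsets of $W$ gives
\[
u\le\sum_{j=s}^m w_j\binom js\rho+\sum_{j>m}w_j.
\]
In the first sum, the last term is $\eps w_m$, and the ratio of the $(j-1)$-th term to the $j$-th is $(j-s)/\lambda\le\eps$. For $j\ge m$ we have $w_{j+1}/w_j\le\lambda/r=\eps^2$. Therefore
\[
u\le w_m\Big(\frac{\eps}{1-\eps}+\frac{\eps^2}{1-\eps^2}\Big)\le w_m\,\eps\,\frac{1+\eps}{1-\eps},
\qquad\text{and so}\qquad
\frac{\PP[\xi=\ell]}{u}\ge\frac{(1-\eps)^2}{1+\eps}\ge1-3\eps.
\]
Let $M=\lfloor1/u\rfloor$, so that $1/(M+1)<u\le1/M$. The function $t\mapsto Mt(1-t)^{M-1}$ is increasing on $[0,1/M]$, and hence $Mu(1-u)^{M-1}\ge(M/(M+1))^M\ge1/e$. For independent copies $\xi_1,\dots,\xi_M$ of $\xi$, it follows that
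\begin{equation}\label{eq:blocks}
\PP[\xi_1+\dots+\xi_M=\ell]\ge M\,\PP[\xi=\ell]\,(1-u)^{M-1}\ge\frac{1-3\eps}{e}.
\end{equation}

Note that $M$ and $\lambda$ depend only on $r$ and $\ell$. For $k\ge M\lambda$, take disjoint sets $W_1,\dots,W_M\subseteq[n]$ of size $\lfloor\lambda n/k\rfloor$. Let $G$ be the union of independent hypergraphs $\mathbb H(W_1),\dots,\mathbb H(W_M)$, with all other vertices of $[n]$ isolated, and let $X$ be a uniformly random $k$-subset of $[n]$. As $n\to\infty$ and then $k\to\infty$, the sizes $|X\cap W_i|$ converge jointly, in total variation, to independent $\Poi(\lambda)$ variables. So the probability that $e_G(X)=\ell$, taken over both $G$ and $X$, converges to the left-hand side of \eqref{eq:blocks}. For each $n$ and $k$, some outcome of $G$ does at least as well as the average. This proves the first assertion.

For the second, use blocks of size $\lfloor\lambda/p\rfloor$, sample each vertex independently with probability $p$, and let $p\to0$. The same argument gives $\ind_*(\ell)\ge(1-3\eps)/e$, and letting $r\to\infty$ we obtain $\ind_*(\ell)\ge1/e$. The reverse inequality follows from~\cite[Theorem 1.8]{FKS}, or directly from Lemma~\ref{lem:conditional}.
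\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{The best constant in each uniformity}
By Theorems~\ref{thm:main} and~\ref{thm:construction}, the bound in Theorem~\ref{thm:hypergraphs} can be taken to be $2/e^2+o(1)$ when $r=2$, but not when $r\ge3000$. We have not optimised the number $3000$, and we do not know what happens for $r=3$. Our proof for graphs relies on the fact that adding a vertex to an independent set $I$ raises $e_G(I\cup\{x\})$ by at most one, as long as $I$ stays independent. This already fails for $3$-uniform hypergraphs. It would also be interesting to know whether the best $\delta_r$ decays only polynomially in $r$.

\subsection{Other fixed values of \texorpdfstring{$\ell$}{l}}
The limit of $\ind(k,\ell)$ as $k\to\infty$ is $1/e$ for $\ell=1$ and $2/e^2$ for $\ell=2$. For $\ell=3$, a sparse random graph and a clique on $3n/k$ vertices both give the lower bound $9/(2e^3)\approx0.224$, while our upper bound is $2/e^2$. More generally, is a clique on $mn/k$ vertices asymptotically optimal for $\ell=\binom m2$? That is, does $\ind(k,\binom m2)$ tend to $m^m/(e^m m!)$ for each fixed $m\ge3$?

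\end{document}
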